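\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\pp}{{\mathsf p}}
\newcommand{\e}{{\rm e}}
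\newcommand{\im}{{\rm i}}
\newcommand{\di}{\,{\rm d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norma}[1]{\left\|#1\right\|}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic stability of breathers in weakly coupled chains:
the sharp condition on the on site potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bambusi proved that the breathers of a chain of anharmonic oscillators
with small coupling $\epsilon$ are asymptotically stable in the energy
space, with Strichartz bounds on the radiation, if the anharmonic
potential $V=\sum_{j\ge3}V_jq^j$ vanishes to order eight. We show that
this conclusion holds if and only if $V_3=V_4=V_6=0$, and we enlarge
the radius of the basin from $\epsilon^{\delta}$, $\delta>1/2$, to the
optimal order $\epsilon^{1/6}$. If $V_3=V_4=0\ne V_6$, and $V$ is even
or a second nonresonance condition holds, the conclusion is true for
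perturbations in $\ell^s$ exactly when $s\le4/3$. If
$(V_3,V_4)\neq(0,0)$ it is false even in $\ell^1$. The positive results
come from a normal form and dispersive estimates in a Fourier--Lebesgue
space. The negative ones come from small travelling pulses whose wave
number is close to the inflection point of the dispersion relation.
\end{abstract}

\section{Introduction}\label{intro}

This paper is about the chain of oscillators with Hamiltonian
\begin{equation}\label{ham}
H=\sum_{k\in\Z}\left[\frac{p_k^2+q_k^2}2+V(q_k)\right]
+\frac\epsilon2\sum_{k\in\Z}(q_{k+1}-q_k)^2\ ,\qquad
V(q)=\sum_{j\ge3}V_jq^j\ ,
\end{equation}
with $V$ analytic and $\epsilon>0$ small. A nonresonant oscillation of
one particle of the uncoupled chain continues to a periodic,
exponentially localized solution, called a breather (MacKay and Aubry
\cite{MA94}).

Stability of breathers for exponentially long times was obtained in
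\cite{Bam96}. Later Bambusi \cite{Bam13} proved asymptotic stability
when $V(q)=O(q^8)$: if the initial datum is within $\epsilon^\delta$,
$\delta>1/2$, of a breather in $\ell^2$, then the $\ell^r$ distance of
the solution from the family of breathers belongs to $L^q_t$ for all
admissible pairs $(q,r)$. He singled out the order eight as the main
restriction of his theorem. The same order appears in the energy space
results for the discrete nonlinear Schr\"odinger equation
\cite{KPS09,CT09,MY21}. Lower powers have been reached for localized
data, by Mielke and Patz \cite{MP10} near the zero solution of a chain
(forces of degree larger than four), and by Mizumachi and Pelinovsky
\cite{MP12} near small bound states of the discrete Schr\"odinger
equation with a potential. We know of no improvement of \cite{Bam13}
for the breathers of \eqref{ham}.

Here we determine the potentials for which the conclusion of
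\cite{Bam13} is true. For perturbations which are small in $\ell^s$,
$1\le s\le2$, the answer is the following.
\begin{center}
\begin{tabular}{l|l|l}
potential & the conclusion holds for & radius of the basin\\ \hline
$V_3=V_4=V_6=0$ & all $s\le2$ & $\epsilon^{1/6}$\\
$V_3=V_4=0$, $V_6\ne0$ & $s\le4/3$ only & $\epsilon^{1/4}$\\
$(V_3,V_4)\ne(0,0)$ & no $s$ &
\end{tabular}
\end{center}
The two radii are optimal in their classes. In the second line, if $V$
is not even, the positive statement needs the frequency to avoid the
values $2/n$, and not just the values $1/n$ excluded in \cite{Bam13}.
When the conclusion fails, it fails for a residual set of data and for
every finite $q$.

\vskip10pt
The proof of stability has two steps. The first is a normal form near
the breather. We use modulation coordinates, as Maeda and Yoneda
\cite{MY21} did for the Schr\"odinger lattice; they cover a
neighborhood of size independent of $\epsilon$. A transformation in the
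spirit of Poincar\'e and Shatah \cite{Sha85} then removes $V_5$ and
$V_7$. If $V_6\ne0$ we also have to remove the linear, time periodic
action of the breather on the radiation. We do this by Friedrichs'
method \cite{Fri65}. The resonant part of the cohomological equation
can be solved explicitly, because on a half line the commutator of the
Laplacian with the shift has rank one.

The second step is dispersive. The estimates in $\ell^2$ are
essentially those of \cite{SK05,KKK06,KPS09,Bam13}. For a quintic force
we work with sequences whose Fourier transform is in $L^4$. This space
is critical at the inflection points of the dispersion relation. Spaces
of this kind were used for the generalized KdV equation by Masaki and
Segata \cite{MS16}.

For the negative results we construct exact solutions made of a
travelling pulse and a very small tail. Solutions of this type were
obtained by spatial dynamics in \cite{IK00,JS05} for chains and in
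\cite{GS01,DPS24} for wave equations. We need them for cubic and
quintic forces and with wave number tending to the inflection point,
which is what makes their $\ell^s$ norm small. We obtain them as
periodic solutions of very long period, and we control the small
divisors by averaging over the period.

Two questions are left open. The pulses exclude space-time
integrability of the radiation, but they do not exclude weaker forms of
asymptotic stability, such as convergence on bounded sets of sites. We
also do not know whether the extra nonresonance condition in the second
line of the table is necessary.

Sect.~\ref{state} contains the statements, Sect.~\ref{nf} the normal
form, and Sect.~\ref{disp} the dispersive estimates and the proof of
stability. The pulses and the negative results are in
Sect.~\ref{pulse}. Appendices \ref{appA} and \ref{appB} contain the
technical lemmas for Sects.~\ref{nf} and \ref{pulse}.

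\section{Statement of the main results}\label{state}

We assume throughout that $V$ is real analytic on an open interval
containing $0$. We also assume that the oscillator at the site $0$ has
analytic action angle variables $(I,\alpha)$, $\alpha\in\T:=\R/2\pi\Z$,
describing orbits around the origin, for $I$ near an interval
$[\Delta_1,\Delta_2]$. Its energy is denoted by $\mathfrak h_0(I)$, and
its frequency $\omega_0:=\mathfrak h_0'>0$ is assumed to satisfy
\begin{equation}\label{mel1}
1/\omega_0(I)\notin\Z\qquad\text{for all }I\in[\Delta_1,\Delta_2]\ .
\end{equation}
By compactness this is the nonresonance condition of \cite{Bam13}. In
one case we will use the stronger condition
\begin{equation}\label{mel2}
2/\omega_0(I)\notin\Z\qquad\text{for all }I\in[\Delta_1,\Delta_2]\ .
\end{equation}
We fix a compact interval $\Jc$, containing $[\Delta_1,\Delta_2]$ in
its interior, on which the assumptions in force still hold.

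Phase points are denoted by $\zeta=(p_k,q_k)_{k\in\Z}$. We use the same
symbols for spaces of scalar and of vector valued sequences. The space
$\ell^r[\lambda]$ has norm $\|(\lambda^{|k|}f_k)\|_{\ell^r}$. The space
$\Fc^4$ has norm
$$
\norma f_{\Fc^4}:=\|\hat f\|_{L^4(\T)}\ ,\qquad
\hat f(\theta):=\sum_kf_k\e^{-\im k\theta}\ ,
$$
so that $\ell^{4/3}\subset\Fc^4\subset\ell^2$ by the Hausdorff--Young
inequality. A pair $(q,r)$ is \emph{admissible} if $q\ge6$, $r\ge2$ and
$\frac1q+\frac1{3r}\le\frac16$. We write $a\lesssim b$ if $a\le Cb$,
and $a\simeq b$ if $a\lesssim b\lesssim a$. Unless otherwise stated,
$C$ does not depend on $\epsilon$.

Let $b^0(I,\alpha)$ be the phase point in which the oscillator $0$ has
coordinates $(I,\alpha)$ and all the others are at rest. We use the
theorem of \cite{MA94} in the following form.

\begin{lemma}\label{exist}
For small $\epsilon$ there are analytic functions $b(I,\alpha)$ and
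$\omega(I)$, $(I,\alpha)\in\Jc\times\T$, such that $b(I,\omega(I)t)$
solves the equations of \eqref{ham} and, for every derivative
$\partial^l$ in $(I,\alpha)$ of order $l\ge0$,
\begin{equation}\label{b.est}
\norma{\partial^l(b-b^0)}_{\ell^1[64]}
+|\partial^l(\omega-\omega_0)|\le C_l\,\epsilon\ .
\end{equation}
If $V$ is even then $b(I,\alpha+\pi)=-b(I,\alpha)$.
\end{lemma}

Put $\Bc:=b([\Delta_1,\Delta_2]\times\T)$. Let $S_\epsilon(t)$ be the
flow of the linear chain ($V=0$) with the particle $0$ held at rest.

\begin{theorem}\label{main}
Assume \eqref{mel1}, $V_3=V_4=0$, and one of the following.
\begin{itemize}
\item[(A)] $V_6=0$. In this case put $E:=\ell^2$ and $\kappa:=7$.
\item[(B)] $V$ is even or \eqref{mel2} holds. In this case put
$E:=\Fc^4$ and $\kappa:=5$.
\end{itemize}
Then there are $\epsilon_*,c_*>0$ with the following property. If
$0<\epsilon<\epsilon_*$ and
\begin{equation}\label{small}
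\mu:=\dist_E(\zeta(0),\Bc)\le c_*\,\epsilon^{1/(\kappa-1)}\ ,
\end{equation}
then the solution is global and $\zeta(t)=b(I(t),\alpha(t))+w(t)$,
where $I(t)\in\Jc$ and $\alpha(t)$ are analytic, and
\begin{itemize}
\item[i)] $\norma w_{L^q_t(\R,\ell^r)}\lesssim\epsilon^{-1/q}\mu$ for
every admissible pair $(q,r)$;
\item[ii)] $\int_\R\big(|\dot I|+|\dot\alpha-\omega(I)|\big)\di t
\lesssim\mu^2$; in particular $|I(t)-I(0)|\lesssim\mu^2$, and $I(t)$
has limits as $t\to\pm\infty$;
\item[iii)] there are $\xi_\pm\in\ell^2$ such that
$\norma{w(t)-S_\epsilon(t)\xi_\pm}_{\ell^2}\to0$ as $t\to\pm\infty$.
\end{itemize}
\end{theorem}

Theorem 2.1 of \cite{Bam13} gives i), the limits of $I(t)$ and the
bound $|I(t)-I(0)|\lesssim\mu^2\epsilon^{-1/2}$, assuming
$V_3=\dots=V_7=0$ and $\mu<\epsilon^\delta$ with $\delta>1/2$. (There
the distance at the site $0$ is measured in action angle variables,
which is equivalent near $\Bc$.) The next theorem shows that our
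conditions on the $V_j$ cannot be relaxed.

\begin{theorem}\label{fail}
Let $1\le s\le2$. Assume that $(V_3,V_4)\ne(0,0)$, or that $V_6\ne0$
and $s>4/3$. Let $\epsilon>0$ be small enough and let
$\Kc\subset\ell^2$ be compact, for instance $\Kc=b(\Jc\times\T)$. Then
the initial data whose solution exists for all $t\ge0$ and satisfies
$$
\dist_{\ell^\infty}(\zeta(\cdot),\Kc)\in L^q(0,\infty)
\quad\text{for some }q<\infty
$$
form a meagre subset of $\ell^s$.
\end{theorem}

Say that the breathers are \emph{dispersively stable in $\ell^s$} if,
for every small $\epsilon>0$, all data in some $\ell^s$ neighborhood of
$\Bc$ give global solutions with
$\dist_{\ell^r}(\zeta(\cdot),b(\Jc\times\T))\in L^q(\R)$ for all
admissible pairs. The two theorems and Baire's theorem give the
following classification.

\begin{corollary}
Assume \eqref{mel1}. The breathers are dispersively stable in $\ell^2$
if and only if $V_3=V_4=V_6=0$. If $V$ is even or \eqref{mel2} holds,
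and $1\le s\le2$, they are dispersively stable in $\ell^s$ if and only
if $V_3=V_4=0$ and either $V_6=0$ or $s\le4/3$.
\end{corollary}

The exponents in \eqref{small} are optimal for the estimate i).

\begin{proposition}\label{radius}
Let $\kappa\in\{5,7\}$ and let $V$ vanish exactly to order $\kappa+1$.
There is $C$ such that, for small $\epsilon$ and every $q<\infty$, the
$L^q_t$ norm of $\dist_{\ell^\infty}(\zeta(t),b(\Jc\times\T))$ is
unbounded on the set of data with
$\dist_{\ell^1}(\zeta(0),\Bc)\le C\epsilon^{1/(\kappa-1)}$.
\end{proposition}

\begin{remark}
Case (B) also covers most perturbations in the energy space, in a
probabilistic sense. Take $f\in\ell^2$ and independent random signs
$\sigma_k$. By Khintchine's inequality the mean of
$\|(\sigma_kf_k)\|_{\Fc^4}^4$ is $\lesssim\|f\|_{\ell^2}^4$. So Theorem
\ref{main} applies to a point of $\Bc$ perturbed by $(\sigma_kf_k)$
with probability at least $1-C\|f\|_{\ell^2}^4/\epsilon$.
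\end{remark}

\section{The breathers and a normal form near them}\label{nf}

\subsection{Statement}

We identify sequences indexed by $\Z\setminus\{0\}$ with sequences
vanishing at $0$. Let $\Delta$ be the discrete Laplacian on $\Z$ and
$\Delta_D$ the one with Dirichlet condition at $0$. Put
$$
\Lambda:=(1-\epsilon\Delta_D)^{1/2}\ ,\qquad
\Ac:=\operatorname{diag}(\Lambda,-\Lambda)\ .
$$
By the binomial series, $\Lambda^{\pm1}=1+O(\epsilon)$ as an operator
on $\Fc^4$ and on $\ell^r[\lambda]$, $1\le r\le\infty$,
$\frac18\le\lambda\le8$. We write $\ell^+:=\ell^1[2]$ and
$\ell^-:=\ell^\infty[\frac12]$, with norms $\norma\cdot_\pm$. We set
$$
\beta:=8\ \text{ in case (A)}\ ,\qquad
\beta:=16/3\ \text{ in case (B)}\ .
$$

\begin{theorem}\label{t.nf}
Under the assumptions of Theorem \ref{main} there is $r_0>0$ such that
the following holds for small $\epsilon$. There are analytic
coordinates $(I,\alpha,\xi)$, with $I$ in the interior of $\Jc$,
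$\xi=(\xi_k)_{k\ne0}$ and $\norma\xi_E<r_0$, in which $b(I,\alpha)$ is
the point $(I,\alpha,0)$. They are bi-Lipschitz uniformly in $\epsilon$
and cover a neighborhood of $\Bc$ in $E$ of fixed radius. Moreover
there is a $\C^2$ valued sequence $Y=Y(I,\alpha,\xi)$ such that
\begin{itemize}
\item[i)] $w:=\zeta-b(I,\alpha)$, $\xi$ and $Y$ have comparable norms
in each of the spaces $E$, $\ell^-$ and $\ell^r$, $r\ge2$;
\item[ii)] along solutions one has
\begin{gather}
|\dot I|+|\dot\alpha-\omega(I)|\lesssim\epsilon\norma Y_-^2\ ,
\label{mod}\\
\im\dot Y=\Ac Y+F_1+F_2+F_3\ ,\label{eqY}
\end{gather}
where $F_3=0$ in case (B), and
\begin{equation}\label{F.est}
\norma{F_1}_{\ell^{\beta/\kappa}}\lesssim\norma Y_{\ell^\beta}^\kappa\ ,
\quad\norma{F_2}_E\lesssim\epsilon\norma Y_-^2\ ,
\quad\norma{F_3}_+\lesssim\epsilon^2\norma Y_-\ .
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Proof of Lemma \ref{exist} and of Theorem \ref{t.nf}}

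\begin{proof}[Proof of Lemma \ref{exist}]
The equations of motion are an ordinary differential equation in
$\ell^1[64]$, analytic in the unknown and in $\epsilon$. Consider the
section on which the angle of the oscillator $0$ vanishes. Since
$\omega_0\ne0$, on this section the equation $H=\mathfrak h_0(I)$
determines the action in terms of $I$, $\epsilon$ and
$(p_k,q_k)_{k\ne0}$. The return map on this energy level is thus an
analytic map of $(p_k,q_k)_{k\ne0}$. For $\epsilon=0$ it fixes the
origin, and its differential there rotates every plane $(p_k,q_k)$ by
the angle $2\pi/\omega_0(I)$. By \eqref{mel1} and the implicit function
theorem it has a unique small fixed point, analytic in $(I,\epsilon)$.
Let $2\pi/\omega(I)$ be the return time and $b(I,\omega(I)t)$ the
solution. Analyticity in $\epsilon$ gives \eqref{b.est}.

If $V$ is even then $-b^0(I,\alpha)=b^0(I,\alpha+\pi)$. By uniqueness
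$-b(I,\cdot)=b(I,\cdot+\alpha_1)$ with $\alpha_1=\pi+O(\epsilon)$.
Since $2\alpha_1\in2\pi\Z$, we get $\alpha_1=\pi$.
\end{proof}

\noindent\emph{The coordinates.} Let $\Omega$ be the symplectic form.
For $\xi=(\xi_k)_{k\ne0}$ let $w$ be the sequence with $w_k=\xi_k$ for
$k\ne0$ and
\begin{equation}\label{orth}
\Omega(w,\partial_Ib)=\Omega(w,\partial_\alpha b)=0\ .
\end{equation}
By \eqref{b.est} these two equations determine
\begin{equation}\label{w0}
w_0=\sum_{k\ne0}L_k(I,\alpha)\xi_k\ ,\qquad
|\partial^lL_k|\le C_l\,\epsilon\,64^{-|k|}\ .
\end{equation}
The map $(I,\alpha,\xi)\mapsto b(I,\alpha)+w$ is $O(\epsilon)$ close in
$C^2$ to the diffeomorphism $(I,\alpha,\xi)\mapsto b^0(I,\alpha)+\xi$.
So it defines coordinates with the stated properties.

Let $X$ be the Hamiltonian vector field and
$\varpi:=\dot\alpha-\omega(I)$. Since $\omega\partial_\alpha b=X(b)$,
we have
\begin{equation}\label{eqw}
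\dot w+\dot I\partial_Ib+\varpi\partial_\alpha b=DX(b)w+X_2\ ,\qquad
|(X_2)_k|\lesssim|w_k|^2\ .
\end{equation}
Let $\partial$ be $\partial_I$ or $\partial_\alpha$, and differentiate
$\Omega(w,\partial b)=0$ in time. One has
$\omega\partial_\alpha\partial b=DX(b)\partial b-(\partial\omega)
\partial_\alpha b$, and $DX(b)$ is skew with respect to $\Omega$. Using
also \eqref{orth} we find
\begin{multline*}
\dot I\big[\Omega(\partial_Ib,\partial b)
-\Omega(w,\partial_I\partial b)\big]
+\varpi\big[\Omega(\partial_\alpha b,\partial b)
-\Omega(w,\partial_\alpha\partial b)\big]\\=\Omega(X_2,\partial b)\ .
\end{multline*}
The matrix of this system for $(\dot I,\varpi)$ is $O(\epsilon)$ close
to a fixed invertible one. The right hand side is
$\lesssim|w_0|^2+\epsilon\sum_k64^{-|k|}|\xi_k|^2$. Hence
\begin{equation}\label{mod0}
|\dot I|+|\varpi|\lesssim\epsilon\norma\xi_-^2\ .
\end{equation}

Now write $\xi=(p,q)$ and take the components $k\ne0$ of \eqref{eqw}.
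The site $0$ enters only through a term $\epsilon w_0$ at $k=\pm1$. If
$b^q_k$ is the position component of $b_k$, then
$$
V'(b_k^q+q_k)-V'(b_k^q)=V'(q_k)+V''(b^q_k)q_k+O(|b_k^q|q_k^2)\ ,
$$
and $V''(b^q_k)=O(|b_k^q|^3)$. Put $z:=\Lambda q+\im p$ and
$Z:=(z,\bar z)$, so that $q=\Lambda^{-1}(z+\bar z)/2$. From
\eqref{b.est}, \eqref{w0} and \eqref{mod0} we obtain
\begin{equation}\label{eqZ}
\im\dot Z=\Ac Z+M(I,\alpha)Z+\Nc(Z)+\Rc\ ,\qquad
\Nc(Z):=(V'(q),-V'(q))\ ,
\end{equation}
where the matrix $M$ and the remainder $\Rc$ satisfy
\begin{equation}\label{M.est}
|\partial^lM_{jk}|\le C_l\,\epsilon^2\,8^{-|j|-|k|}\ ,\qquad
|\Rc_k|\lesssim\epsilon\,8^{-|k|}\norma Z_-^2\ .
\end{equation}
If $V$ is even, then $L_k$ and $V''(b_k^q)$, and hence $M$, have period
$\pi$ in $\alpha$.

\medskip
\noindent\emph{Removal of $V_5$ and $V_7$.} Let $\Nc_n$ be the part of
$\Nc$ of degree $n$, viewed also as an $n$-linear map.

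\begin{lemma}\label{l.T}
For $n=4,6$ there is an $n$-linear map $\Tc_n$ such that
\begin{equation}\label{homT}
\Ac\Tc_n(Z_1,\dots,Z_n)-\sum_{j=1}^n\Tc_n(Z_1,\dots,\Ac Z_j,\dots,Z_n)
=\Nc_n(Z_1,\dots,Z_n)\ .
\end{equation}
It is bounded from $\prod_j\ell^{r_j}[\lambda_j]$ to $\ell^r[\lambda]$,
uniformly in $\epsilon$, whenever $\frac1r=\sum_j\frac1{r_j}\le1$,
$\lambda=\prod_j\lambda_j$ and $\lambda,\lambda_j\in[\frac18,8]$.
\end{lemma}

\begin{proof}
By H\"older's inequality $\Nc_n$ has these bounds. Regard the left hand
side of \eqref{homT} as an operator on the Banach space of bounded
$n$-linear maps. For $\epsilon=0$ it multiplies each component of
$\Tc_n$ by a number $\sigma_0-\sigma_1-\dots-\sigma_n$,
$\sigma_j=\pm1$. This number is odd, so the operator is invertible. For
small $\epsilon$ the operator changes by $O(\epsilon)$ in norm. It is
then inverted by a Neumann series, which is the same for all choices of
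the spaces.
\end{proof}

Put $\Tc(Z):=\Tc_4(Z,\dots,Z)+\Tc_6(Z,\dots,Z)$ and
$\tilde Z:=Z+\Tc(Z)$. In each of the norms of item i) we have
$\norma{\Tc(Z)}\lesssim\norma Z_{\ell^2}^3\norma Z$; for $\Fc^4$ this
follows from $\norma{\Tc(Z)}_{\ell^1}\lesssim\norma Z_{\ell^2}^4$. So
$w$, $\xi$, $Z$ and $\tilde Z$ have comparable norms if $r_0$ is small.
By \eqref{eqZ} and \eqref{homT},
\begin{equation}\label{eqZt}
\im\dot{\tilde Z}=\Ac\tilde Z+M\tilde Z+\tilde\Nc+\tilde\Rc\ ,
\end{equation}
where
$$
\tilde\Nc:=\Nc-\Nc_4-\Nc_6+D\Tc(Z)\Nc\ ,\qquad
\tilde\Rc:=\Rc-M\Tc(Z)+D\Tc(Z)(MZ+\Rc)\ .
$$
We claim that
\begin{equation}\label{t.est}
\|\tilde\Nc\|_{\ell^{\beta/\kappa}}\lesssim\norma Z_{\ell^\beta}^\kappa\ ,
\qquad\|\tilde\Rc\|_+\lesssim\epsilon\norma Z_-^2\ .
\end{equation}
Indeed $\Nc-\Nc_4-\Nc_6=O(|q_k|^\kappa)$ at each site. In $D\Tc(Z)\Nc$
we put $\Nc$ in $\ell^{\beta/4}$, $\kappa-4$ of the factors $Z$ in
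$\ell^\beta$, and the others in $\ell^\infty$. This gives the first
bound. Next, $\norma{\Tc(Z)}_{\ell^\infty[1/4]}\lesssim\norma Z_-^2$,
which controls $M\Tc(Z)$ by \eqref{M.est}. In the last term of
$\tilde\Rc$ we use
$\norma{MZ+\Rc}_{\ell^1[4]}\lesssim\epsilon\norma Z_-$, and put one
factor $Z$ in $\ell^-$ and the others in $\ell^\infty$.

In case (A) we take $Y:=\tilde Z$, $F_1:=\tilde\Nc$, $F_2:=\tilde\Rc$
and $F_3:=MY$, and Theorem \ref{t.nf} is proved.

\medskip
\noindent\emph{Removal of $M$ in case (B).} The following lemma is
proved in Appendix \ref{appA}.

\begin{lemma}\label{l.W}
In case (B) there is a $C^1$ family of operators $W(I,\alpha)$ with
\begin{equation}\label{homW}
\im\omega(I)\partial_\alpha W+W(\Ac+M)=\Ac W\ ,
\end{equation}
such that $W-1$, $\partial_IW$ and $\partial_\alpha W$ have norm
$O(\epsilon)$ on each of the spaces $\ell^\pm$, $\Fc^4$ and $\ell^r$,
$1\le r\le\infty$.
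\end{lemma}

Put $Y:=W(I,\alpha)\tilde Z$. By \eqref{eqZt} and \eqref{homW},
equation \eqref{eqY} holds with
$$
F_1:=W\tilde\Nc\ ,\qquad
F_2:=W\tilde\Rc+\im(\dot I\partial_IW+\varpi\partial_\alpha W)\tilde Z\ ,
\qquad F_3:=0\ .
$$
The estimates \eqref{mod} and \eqref{F.est} follow from \eqref{mod0}
and \eqref{t.est}. This completes the proof of Theorem \ref{t.nf}.\qed

\section{Dispersive estimates}\label{disp}

\subsection{Linear decay}

The operator $\Lambda$ acts separately on the two half lines. As in
\cite{Bam13}, we extend a sequence on a half line to an odd sequence on
$\Z$. Then $\Lambda$ becomes the Fourier multiplier
$$
\nu(\theta):=\sqrt{1+2\epsilon(1-\cos\theta)}
=:1+\epsilon\varphi(\theta)\ .
$$
Restriction to a half line and odd extension are bounded on all our
spaces; on $\Fc^4$ this is the theorem of M.~Riesz on conjugate
functions. One has $\varphi'=\sin\theta/\nu$, and
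$\varphi''=\cos\theta+O(\epsilon)$ in $C^1$. So $\varphi''$ has exactly
two zeros $\pm\theta_*$, with $\theta_*=\frac\pi2+O(\epsilon)$, and
\begin{equation}\label{infl}
\varphi'''(\theta_*)=-1+O(\epsilon)\ ,\qquad
|\varphi''(\theta)|\simeq\dist(\theta,\{\pm\theta_*\})\ .
\end{equation}

\begin{lemma}\label{decay}
One has
$$
\norma{\e^{-\im t\Lambda}f}_{\ell^\infty}
\lesssim\frac{\norma f_{\ell^1}}{(1+|\epsilon t|)^{1/3}}\ ,\qquad
\norma{\e^{-\im t\Lambda}f}_-
\lesssim\frac{\norma f_+}{(1+|\epsilon t|)^{3/2}}\ .
$$
\end{lemma}

\begin{proof}
For $j,k>0$ the kernel is
$\frac2\pi\e^{-\im t}\int_0^\pi\e^{-\im\epsilon t\varphi}
\sin j\theta\,\sin k\theta\di\theta$. The first bound follows from
\eqref{infl} and van der Corput's lemma \cite[Ch.~VIII]{Ste93}. For the
second one we integrate by parts. There are no boundary terms, and we
get a factor $(\epsilon t)^{-1}$ and the smooth amplitude
$\partial_\theta(\nu\sin j\theta\,\sin k\theta/\sin\theta)$, whose
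$C^1$ norm grows polynomially in $j,k$. Since
$|\varphi'|+|\varphi''|\gtrsim1$, van der Corput's lemma gives a
further factor $|\epsilon t|^{-1/2}$.
\end{proof}

\subsection{Strichartz estimates}

We write $L^q_{\epsilon t}$ for $L^q$ with respect to the measure
$\epsilon\di t$.

\begin{lemma}\label{stri}
Let $(q,r)$ be admissible, and let $(E,\beta,\kappa)$ be
$(\ell^2,8,7)$ or $(\Fc^4,\frac{16}3,5)$. Then
\begin{align}
\norma{\e^{-\im t\Lambda}f}_{L^q_{\epsilon t}\ell^r}
+\norma{\e^{-\im t\Lambda}f}_{L^2_{\epsilon t}\ell^-}
&\lesssim\norma f_{\ell^2}\ ,\label{S1}\\
\norma{\e^{-\im t\Lambda}f}_{L^\beta_{\epsilon t}\ell^\beta}
+\norma{\e^{-\im t\Lambda}f}_{L^\infty E}
&\lesssim\norma f_E\ ,\label{S2}\\
\Big\|\int\e^{\im t\Lambda}F(t)\,\epsilon\di t\Big\|_{\ell^2}
&\lesssim\norma F_{L^2_{\epsilon t}\ell^+}\ ,\label{S3}\\
\Big\|\int\e^{\im t\Lambda}F(t)\,\epsilon\di t\Big\|_E
&\lesssim\norma F_{L^{\beta/\kappa}_{\epsilon t}\ell^{\beta/\kappa}}\ .
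\label{S4}
\end{align}
\end{lemma}

\begin{proof}
We use $t'=\epsilon t$ as time variable. By \cite[Theorem 1.2]{KT98}, a
unitary group whose $\ell^1\to\ell^\infty$ norm is
$\lesssim(1+|t'|)^{-1/3}$ maps $\ell^2$ to $L^q_{t'}\ell^r$ for all
admissible pairs. Expanding the square of the left hand side of
\eqref{S3}, and using the second bound of Lemma \ref{decay} and Young's
inequality, we get \eqref{S3}. The rest of \eqref{S1} follows by
duality. The pair $(8,8)$ is admissible, which gives \eqref{S2} and
\eqref{S4} for $E=\ell^2$.

Let $E=\Fc^4$. The bound in $L^\infty E$ is clear. Put
$$
u(t',k):=\int_\T\e^{\im(k\theta-t'\varphi(\theta))}g(\theta)\di\theta\ .
$$
The map $g\mapsto u$ is bounded from $L^1(\T)$ to
$L^\infty(\R\times\Z)$ and from $L^2$ to $L^8$, hence from $L^{4/3}$ to
$L^{16}$. The dual statement is \eqref{S4}.

It remains to prove $\norma u_{L^{16/3}}\lesssim\norma g_{L^4}$. This
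is a restriction estimate for a curve with an inflection point
(compare \cite{Sog87}), and we prove it by the method of \cite{Fef70}.
Cut $\T$ at $0,\pi,\pm\theta_*$ into four arcs, and assume that $g$ is
supported in one of them. Cut this arc into intervals $J_\lambda$ whose
length and distance from $\pm\theta_*$ are $\simeq\lambda$, with
$\lambda$ dyadic. Let $g_\lambda$ and $u_\lambda$ be the corresponding
pieces of $g$ and $u$. By \eqref{infl} the map
$(\theta,\theta')\mapsto(\theta+\theta',\varphi(\theta)+\varphi(\theta'))$
is at most two to one on $J_\lambda^2$, with Jacobian
$\gtrsim\lambda|\theta-\theta'|$. Let $4<r<\infty$ and let
$\sigma\in(1,2)$ be the exponent conjugate to $r/2$. The
Hausdorff--Young inequality, followed by those of Young and H\"older,
gives
\begin{align*}
\norma{u_\lambda^2}_{L^{r/2}}^\sigma
&\lesssim\iint\frac{|g_\lambda(\theta)g_\lambda(\theta')|^\sigma}
{(\lambda|\theta-\theta'|)^{\sigma-1}}\di\theta\di\theta'\\
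&\lesssim\lambda^{3-2\sigma}\norma{g_\lambda}_{L^{2\sigma}}^{2\sigma}
\lesssim\lambda^{4-5\sigma/2}\norma{g_\lambda}_{L^4}^{2\sigma}\ .
\end{align*}
Thus $\norma{u_\lambda}_{L^r}\lesssim\lambda^{3/4-4/r}
\norma{g_\lambda}_{L^4}$. For $r=5$ and $r=\frac{40}7$ the exponents of
$\lambda$ are $-\frac1{20}$ and $\frac1{20}$. Since
$(L^5,L^{40/7})_{1/2,16/3}=L^{16/3}$, the $J$-method of real
interpolation \cite[Chs.~3, 5]{BL76} yields
$$
\norma u_{L^{16/3}}\lesssim
\Big(\sum_\lambda\norma{g_\lambda}_{L^4}^{16/3}\Big)^{3/16}
\le\norma g_{L^4}\ .\qedhere
$$
\end{proof}

On a time interval $[0,t_1]$ define
$$
\norma Y_*:=\norma Y_{L^\infty E}
+\norma Y_{L^\beta_{\epsilon t}\ell^\beta}
+\norma Y_{L^2_{\epsilon t}\ell^-}\ .
$$

\begin{lemma}\label{duh}
Let $Y$ solve \eqref{eqY}, with $F_3=0$ if $E=\Fc^4$. For every
admissible pair one has, uniformly in $t_1$,
\begin{multline*}
\norma Y_*+\norma Y_{L^q_{\epsilon t}\ell^r}\lesssim\norma{Y(0)}_E\\
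+\frac1\epsilon\Big(
\norma{F_1}_{L^{\beta/\kappa}_{\epsilon t}\ell^{\beta/\kappa}}
+\norma{F_2}_{L^1_{\epsilon t}E}
+\norma{F_3}_{L^2_{\epsilon t}\ell^+}\Big)\ .
\end{multline*}
\end{lemma}

\begin{proof}
We use Duhamel's formula. The contributions of $Y(0)$ and $F_2$ are
bounded by \eqref{S1}, \eqref{S2} and Minkowski's inequality. The
contribution of $F_3$ to the $L^2_{\epsilon t}\ell^-$ norm is bounded
by Lemma \ref{decay} and Young's inequality. In all the other cases
Lemma \ref{stri} gives the bound for the integral over the whole of
$[0,t_1]$. Moreover the time exponent of the source ($\beta/\kappa$ or
$2$) is strictly smaller than that of the target. Under this condition
the Christ--Kiselev lemma \cite{CK01} gives the same bound for the
integral over $[0,t]$.
\end{proof}

\subsection{Nonlinear estimates}

\begin{proof}[Proof of Theorem \ref{main}]
We consider $t\ge0$; negative times are treated in the same way. The
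vector field is analytic on $E$, because $q\mapsto V'(q)$ is analytic
from $\ell^2$ to $\ell^1$ where it is defined. By Theorem \ref{t.nf},
$\norma{Y(0)}_E\lesssim\mu$ and $I(0)$ is within $O(\mu)$ of
$[\Delta_1,\Delta_2]$. As long as the solution stays in the domain of
the coordinates, Lemma \ref{duh} and \eqref{F.est} give
$$
\norma Y_*+\norma Y_{L^q_{\epsilon t}\ell^r}\lesssim
\mu+\epsilon^{-1}\norma Y_*^\kappa+\norma Y_*^2+\epsilon\norma Y_*\ ,
$$
and \eqref{mod} gives
$$
\int_0^{t_1}\big(|\dot I|+|\dot\alpha-\omega(I)|\big)\di t
\lesssim\norma Y_*^2\ .
$$
The norm $\norma Y_*$ is continuous in $t_1$, and
$\mu^{\kappa-1}/\epsilon\le c_*^{\kappa-1}$. If $c_*$ and $\epsilon_*$
are small, a continuity argument gives $\norma Y_*\lesssim\mu$. So the
solution never reaches the boundary of the domain, and i) and ii)
follow.

By \eqref{eqZt}, \eqref{t.est}, \eqref{S3} and \eqref{S4},
$\e^{\im t\Ac}\tilde Z(t)$ has a limit in $\ell^2$ as $t\to\infty$. The
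function $\norma{Z(t)}_{\ell^\infty}$ is Lipschitz and belongs to
$L^6$, so it tends to zero. Hence $\Tc(Z)\to0$ in $\ell^2$ and
$w_0\to0$. Since $\e^{-\im t\Ac}$ is the flow $S_\epsilon(t)$ in the
variable $Z$, we obtain iii).
\end{proof}

\section{Travelling pulses and failure of the decay}\label{pulse}

\subsection{Statement}

Theorem \ref{fail} will follow from a result on small solutions of the
chain.

\begin{theorem}\label{t.pulse}
Let $V$, $s$ and $\epsilon$ be as in Theorem \ref{fail}, and let
$1\le q<\infty$. For every $\delta>0$ the system \eqref{ham} has a
global solution $\psi(t)$ such that
$$
\norma{\psi(0)}_{\ell^s}+\sup_t\norma{\psi(t)}_{\ell^2}<\delta\ ,\qquad
\int_0^\infty\norma{\psi(t)}_{\ell^\infty}^q\di t>\frac1\delta\ .
$$
\end{theorem}

In its proof, which includes Appendix \ref{appB}, the numbers
$\epsilon$, $s$, $q$ are fixed and constants may depend on them. We put
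$m:=3$ if $(V_3,V_4)\ne(0,0)$, and $m:=5$ otherwise.

\subsection{Reduction to the phonon band}

The equation for the positions $u=u_k(t)$ is
\begin{equation}\label{kg}
Du+V'(u)=0\ ,\qquad D:=\partial_t^2+1-\epsilon\Delta\ .
\end{equation}
The operator $D$ multiplies $\e^{\im(k\theta-\tau t)}$ by
$D(\theta,\tau)=\nu(\theta)^2-\tau^2$. We identify such multipliers
with their symbols, and we assume $\nu\le1.01$. Fix a real
$\chi\in C_c^\infty((0.9,1.1))$ equal to $1$ on $[0.95,1.05]$, and put
$$
K(\theta,\tau):=\frac{1-\chi(\tau)-\chi(-\tau)}{D(\theta,\tau)}\ .
$$
This symbol is smooth, and it is $O((1+\tau^2)^{-1})$ with all its
derivatives. So $K$, like $\chi$, is a convolution with a finite
measure on $\Z\times\R$.

For $v$ small in $L^\infty(\Z\times\R)$ the equation $u=v-KV'(u)$ has a
unique small solution $u(v)=v+O(v^2)$. Put
$$
F(v):=\chi V'(u(v))=\sum_{n\ge2}F_n(v)\ ,
$$
with $F_n$ homogeneous of degree $n$. Solving recursively, and
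comparing with the scalar majorant equation, we see that
\begin{equation}\label{meas}
\parbox{0.8\textwidth}{the terms of degree $n$ of $u(v)$ and $F(v)$ are
integrals of products of $n$ translates of $v$ against measures of mass
at most $C^n$.}
\end{equation}
If $z$ is small and solves
\begin{equation}\label{red}
Dz+F(z+\bar z)=0\ ,
\end{equation}
then $u(z+\bar z)$ is a real solution of \eqref{kg}.

Let the time frequencies of $z$ lie in $[0.9,1.1]$, and put
$v=z+\bar z$. The time frequencies of $z^j\bar z^{n-j}$ are within
$n/10$ of $2j-n$. For $n\le5$ this monomial is therefore annihilated by
$\chi$ unless $2j-n=1$. If $m=3$ we have $u(v)=v-3V_3K(v^2)+O(v^3)$,
and if $m=5$ we have $u(v)=v+O(v^4)$. It follows that $F_n(v)=0$ for
$n<m$, and
\begin{equation}\label{Fm}
F_m(v)=\begin{cases}
\chi\big[12V_4|z|^2z-18V_3^2\big(2zK(|z|^2)+\bar zK(z^2)\big)\big]\ ,
&m=3\ ,\\[2pt]
60V_6\,\chi\big[|z|^4z\big]\ ,&m=5\ .
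\end{cases}
\end{equation}
One has $K(0,0)=1$ and
$K(2\theta,2\nu(\theta))=-[3+4\epsilon(1-\cos\theta)^2]^{-1}$. So at
the wave number $\theta_*$ the coefficient of $|z|^{m-1}z$ is
$$
\gamma:=\begin{cases}
12V_4-36V_3^2+\dfrac{18V_3^2}{3+4\epsilon(1-\cos\theta_*)^2}\ ,&m=3\ ,\\[6pt]
60V_6\ ,&m=5\ .
\end{cases}
$$
We have $\gamma\ne0$ for all small $\epsilon>0$. This is clear unless
$m=3$ and $12V_4=30V_3^2$, and in that case $V_3\ne0$ and $\gamma<0$.

\subsection{Construction of a periodic train of pulses}

\emph{Parameters.} We use a small parameter $\lambda$, and $o(1)$
refers to $\lambda\to0$. Put $h:=\lambda^{1+\eta}$ and
$R:=\lambda^{-\eta/2}$, where $\eta\in(0,1]$ is fixed so that
\begin{equation}\label{eta}
(\lambda h^2)^{1/(m-1)}\,h^{-1/s}\to0\ .
\end{equation}
For $m=3$ any $\eta$ will do. For $m=5$ the exponent of $\lambda$ in
\eqref{eta} is $\frac34-\frac1s-\eta(\frac1s-\frac12)$, which is
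positive for small $\eta$ because $s>4/3$.

Let $\theta_0:=\theta_*\pm\lambda$, with the sign for which
$\gamma\nu''(\theta_0)<0$. Define the velocity $c$, the frequency
$\tau_0$ and the amplitude $a>0$ by
$$
c:=\nu'(\theta_0)\ ,\quad
\tau_0:=\nu(\theta_0)-\tfrac12\nu''(\theta_0)h^2\ ,\quad
\gamma a^{m-1}:=-\nu(\theta_*)\nu''(\theta_0)h^2\ .
$$
Then $a^{m-1}\simeq\lambda h^2$, so $a\gtrsim\lambda^{5/2}$. Put
$\pp(y):=(\theta_0+hy,\tau_0+chy)\in\T\times\R$. Since $hR=o(\lambda)$,
Taylor's formula gives
\begin{equation}\label{Dcore}
D(\pp(y))=-\gamma a^{m-1}(1+y^2)(1+o(1))
\quad\text{uniformly for }|y|\le R\ .
\end{equation}

The derivative of $\nu/\nu'-\theta$ is $-\nu\nu''/(\nu')^2$. Hence
$\tau_0/c-\theta_0$ is a continuous function of $\lambda$ of the form
$C_1+C_2\lambda^2(1+o(1))$ with $C_2>0$. So for every large integer $P$
we can choose $\lambda$ such that
\begin{equation}\label{P}
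\lambda^2\simeq1/P\ ,\qquad P(\theta_0-\tau_0/c)\in2\pi\Z\ .
\end{equation}
From now on $\lambda$ runs along this sequence. For
$T\in[\lambda^{-3q},2\lambda^{-3q}]$ consider the discrete group
$$
\G:=\left\{(\theta,\tau)\in\T\times\R:\ T\tau\in2\pi\Z\ ,\
P(\theta-\tau/c)\in2\pi\Z\right\}
$$
and its finite subset $\G_+:=\G\cap\{0.9\le\tau\le1.1\}$. By \eqref{P},
the $y$ with $\pp(y)\in\G$ form an arithmetic progression of step
$$
\rho:=\frac{2\pi}{chT}=o(1)\ .
$$
The \emph{core} is the set $\Cc:=\{\pp(y)\in\G:|y|\le R\}$. We fix $T$
as in the following lemma, which is proved in Appendix \ref{appB}.

\begin{lemma}\label{divisors}
One can choose $T\in[\lambda^{-3q},2\lambda^{-3q}]$ such that $D\ne0$
on $\G_+$ and
$$
\sum_{\pp\in\G_+\setminus\Cc}\frac1{|D(\pp)|}
\lesssim\frac{T|\log\lambda|}{\lambda hR}\ .
$$
\end{lemma}

\noindent\emph{Norms.} Let $\Lc:=\{(x,cx):x\in\R\}$, a subgroup of
$\T\times\R$. For $\pp=(\theta,\tau)$ put $|\pp|:=|\tau|$ if
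$\pp\in\Lc$, and $|\pp|:=|\tau|+1$ otherwise. Define
$$
\langle\pp\rangle:=1+h^{-1}\min_{n\in\Z}|\pp-n\pp(0)|\ .
$$
This weight is even and subadditive. At the points of $\G_+$ we have
\begin{equation}\label{weight}
\langle\pp(y)\rangle\simeq1+|y|\ ,\qquad
\langle\pp\rangle\gtrsim R\ \text{ if }\pp\notin\Cc\ ,\qquad
\dist(\pp,\pp(0))\lesssim h\langle\pp\rangle\ .
\end{equation}
Fix an integer $N$, independent of $\lambda$, such that $R^N\ge T$. For
a series $f=\sum_{\pp\in\G}f_\pp\e^{\im(k\theta-\tau t)}$ put
$$
\norma f:=\sum_\pp\langle\pp\rangle^N|f_\pp|
+\rho^{-1}\sup_\pp|f_\pp|\ ,\qquad
[f]_{l}:=\rho^{-1}\sup_\pp\langle\pp\rangle^{l}|f_\pp|\ .
$$
Let $\Pi$ be a translation invariant $n$-linear operator, $n\ge2$, with
symbol bounded by $1$, and let $f=\Pi(f^1,\dots,f^n)$. Then
\begin{equation}\label{tame}
[f]_N+\sum_\pp\langle\pp\rangle^N|f_\pp|
\le2n^{N+1}\prod_j\|f^j\|\ .
\end{equation}
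Indeed $\langle\sum_j\pp_j\rangle^N\le n^N\sum_j\langle\pp_j\rangle^N$.
The factor carrying the weight is estimated in $\ell^1$. For $[f]_N$
one other factor is estimated in $\ell^\infty$, and all the remaining
ones in $\ell^1$. If the symbol is only bounded by
$\max_j\langle\pp_j\rangle^{1/2}$, the same argument bounds
$[f]_{N-1/2}$.

\medskip
\noindent\emph{The fixed point.} Let $\mathcal X$ be the finite
dimensional space of series with frequencies in $\G_+$ and \emph{real}
coefficients, with the norm $\norma\cdot$. For $z=aZ$,
$Z\in\mathcal X$, equation \eqref{red} reads
$$
Z=\Psi(Z):=\Gc\tilde F(Z)\ ,\qquad
\Gc:=-\frac{\gamma a^{m-1}}D\mathbf 1_{\G_+}\ ,\qquad
\tilde F(Z):=\frac{F(aZ+a\bar Z)}{\gamma a^m}\ .
$$
All symbols are real, so $\Psi$ takes values in $\mathcal X$. Let
$\Gc_0$ be the multiplier equal to $(1+y^2)^{-1}$ at $\pp(y)\in\Cc$ and
to zero elsewhere. Put $\Psi_0(Z):=\Gc_0(|Z|^{m-1}Z)$.

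\begin{lemma}\label{approx}
On every ball of $\mathcal X$ of fixed radius centered at $0$, the map
$\Psi_0$ is bounded in $C^2$, and $\Psi-\Psi_0=o(1)$ in $C^1$.
\end{lemma}

\begin{proof}
Since $\sum_{\Cc}\rho(1+|y|)^{1/2}(1+y^2)^{-1}\lesssim1$, we have
$\norma{\Gc_0f}\lesssim[f]_{N-1/2}$. Together with \eqref{tame} this
proves the first claim.

Next we show that $\norma{(\Gc-\Gc_0)f}=o(1)[f]_N$. On $\Cc$ this
follows from \eqref{Dcore}. Outside $\Cc$, Lemma \ref{divisors} gives
$$
\sum_{\pp\notin\Cc}\langle\pp\rangle^N|(\Gc f)_\pp|
\lesssim\lambda h^2\rho\,\frac{T|\log\lambda|}{\lambda hR}\,[f]_N
\lesssim\frac{|\log\lambda|}R\,[f]_N\ .
$$
This also controls the second term of the norm, because
$\rho^{-1}\lesssim R^N\lesssim\langle\pp\rangle^N$ on
$\G_+\setminus\Cc$.

By \eqref{meas} and \eqref{tame}, $[\tilde F(Z)]_N\lesssim1$, and the
terms of degree larger than $m$ contribute $O(a)$. For $m=5$ the term
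of degree $m$ is $\chi(|Z|^4Z)$. For $m=3$ we use \eqref{Fm},
\eqref{weight} and the fact that $K$ is bounded and Lipschitz. They
show that the term of degree $m$ differs from $\chi(|Z|^2Z)$ by a
trilinear operator whose symbol, for arguments in $\pm\G_+$, is
$$
\lesssim\min\big\{1,\lambda\max_j\langle\pp_j\rangle\big\}
\le\lambda^{1/2}\max_j\langle\pp_j\rangle^{1/2}\ .
$$
In both cases $[\tilde F(Z)-\chi(|Z|^{m-1}Z)]_{N-1/2}=o(1)$. Since
$\chi=1$ on $\Cc$,
$$
\Psi(Z)-\Psi_0(Z)=(\Gc-\Gc_0)\tilde F(Z)
+\Gc_0\big(\tilde F(Z)-\chi(|Z|^{m-1}Z)\big)=o(1)\ .
$$
All these bounds are multilinear, so they hold for the differentials
too.
\end{proof}

Let $Q$ be the positive even decaying solution of $-Q''+Q=Q^m$. For
functions on the line we write $Q(x)=\int\hat Q(y)\e^{\im xy}\di y$.
Then $\hat Q$ is a real even Schwartz function. Let $Z_0\in\mathcal X$
have coefficient $\rho\hat Q(y)$ at $\pp(y)\in\Cc$, and zero elsewhere.
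The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{nondeg}
One has $\norma{Z_0}\lesssim1$ and $\norma{\Psi_0(Z_0)-Z_0}=o(1)$. For
small $\lambda$ the operator $1-\Psi_0'(Z_0)$ has a uniformly bounded
inverse on $\mathcal X$.
\end{lemma}

By Lemmas \ref{approx} and \ref{nondeg}, the map
$Z\mapsto Z+(1-\Psi_0'(Z_0))^{-1}(\Psi(Z)-Z)$ is a contraction on a
ball of small fixed radius around $Z_0$, and it moves $Z_0$ by $o(1)$.
So $\Psi$ has a fixed point $Z$ with $\norma{Z-Z_0}=o(1)$. Put $z:=aZ$
and $u:=u(z+\bar z)$. Then $u$ solves \eqref{kg}, $|u|\lesssim a$, and
\begin{equation}\label{lower}
u_k(t)=2aQ(0)\cos(k\theta_0-\tau_0t)+o(a)
\quad\text{uniformly for }|k-ct|\le1\ .
\end{equation}
Here we used that $\sum_\Cc\rho\hat Q(y)\e^{\im hy(k-ct)}\to Q(0)$.

\subsection{Localization and proof of Theorem \ref{t.pulse}}

Consider the translation invariant norms
$$
|f|_r:=\sup_{t,k_0}\Big(\sum_{|k-k_0|\le T}|f_k(t)|^r\Big)^{1/r}\ .
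$$

\begin{lemma}\label{local}
One has $|u|_r+|\dot u|_r\lesssim ah^{-1/r}$ for $1\le r\le\infty$.
\end{lemma}

\begin{proof}
We first estimate $|z|_2$. The wave numbers of the core are spaced by
$h\rho\simeq1/T$. By the large sieve inequality, the core contributes
to $|z|_2^2$ at most $CT\sum|z_\pp|^2\lesssim T\rho a^2\simeq a^2/h$.
By \eqref{weight} the rest of $z$ is pointwise
$\lesssim aR^{-N}\le a/T$. Hence $|z|_2^2\lesssim a^2/h$. Write
$F=F(z+\bar z)$. It starts with degree $m$, so \eqref{meas} gives
$|F|_1\lesssim a^{m-2}|z|_2^2\lesssim a^m/h$.

Fix $\chi_1\in C_c^\infty((-1,1))$ equal to $1$ on
$[-\frac12,\frac12]$. Define a multiplier depending only on $\theta$,
and supported in $|\theta-\theta_0|\le hR$, by
$$
g(\theta_0+hy):=\chi_1(y/R)/D(\pp(y))\ .
$$
By \eqref{Dcore} and the bound
$|\partial_yD(\pp(y))|\lesssim a^{m-1}(1+|y|)$, we have
$|g|+|\partial_yg|\lesssim a^{1-m}(1+y^2)^{-1}$. So the kernel of $g$
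has $\ell^1$ norm
$\lesssim\norma g_{L^2(\T)}^{1/2}\norma g_{H^1(\T)}^{1/2}
\lesssim a^{1-m}$, and $|gF|_1\lesssim a/h$.

By \eqref{red}, the series $f:=z+gF$ has no coefficient at the points
$\pp(y)$ with $|y|\le R/2$. By \eqref{tame},
$\sum\langle\pp\rangle^N|f_\pp|\lesssim a$. Thus $f$ is pointwise
$\lesssim aR^{-N}\le a/T$, and $|f|_1\lesssim a$. We conclude that
$|z|_1\lesssim a/h$, and then $|u|_1\lesssim a/h$ by \eqref{meas}. The
bound on $|u|_r$ follows by H\"older's inequality. Finally
$|\ddot u|_r\lesssim|u|_r$ by \eqref{kg}, and
$\dot u(t)=u(t+1)-u(t)-\int_0^1(1-x)\ddot u(t+x)\di x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pulse}]
Let $\psi$ be the solution whose datum is $(\dot u_k(0),u_k(0))$ for
$|k|\le T$ and zero for $|k|>T$. By Lemma \ref{local} and \eqref{eta},
$\norma{\psi(0)}_{\ell^s}=o(1)$. Since $s\le2$, conservation of energy
shows that $\psi$ is global and $\sup_t\norma{\psi(t)}_{\ell^2}=o(1)$.

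The difference $\psi-(\dot u,u)$ solves a linear equation with bounded
coefficients and nearest neighbor coupling. Gronwall's lemma in
$\ell^\infty[1/\e]$ gives, with some $C_0\ge1$,
$$
|\psi_k(t)-(\dot u_k(t),u_k(t))|\lesssim\e^{C_0t+|k|-T}\ .
$$
Since $0<c\le\epsilon$, this is $\lesssim\e^{-T/2}=o(a)$ for
$0\le t\le T/(4C_0)$ and $|k-ct|\le1$. For each $k$ the interval
$|k-ct|\le\frac12$ contains a full period of the cosine in
\eqref{lower}. Summing over these intervals we get
$$
\int_0^{T/(4C_0)}\norma{\psi(t)}_{\ell^\infty}^q\di t
\gtrsim a^qT\gtrsim\lambda^{-q/2}\to\infty\ .\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{fail} and of Proposition \ref{radius}}

\begin{lemma}\label{far}
Let $\zeta(t)$ and $\psi(t)$ be solutions in $\ell^2$ on $[0,t_1]$, and
let $\psi^{(n)}$ be the translate of $\psi$ by $n$ sites. For large $n$
the solution $\zeta^{(n)}$ with datum $\zeta(0)+\psi^{(n)}(0)$ exists
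on $[0,t_1]$. For every compact $\Kc\subset\ell^2$ it satisfies, as
$n\to\infty$ and uniformly on $[0,t_1]$,
$$
\dist_{\ell^\infty}(\zeta^{(n)}(t),\Kc)
\ge\norma{\psi(t)}_{\ell^\infty}-o(1)\ .
$$
\end{lemma}

\begin{proof}
The two trajectories and $\Kc$ are compact in $\ell^2$, so their tails
are uniformly small. For large $n$ the sum $\zeta+\psi^{(n)}$ solves
the equations up to an error $O(|\zeta_k||\psi^{(n)}_k|)$, which tends
to zero in $\ell^2$ uniformly in $t$. By Gronwall's lemma
$\zeta^{(n)}-\zeta-\psi^{(n)}\to0$ in $C([0,t_1],\ell^2)$. The bound
follows by looking at the sites $k\ge n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
For integers $q,j\ge1$ let $\Sigma_{q,j}$ be the set of data in
$\ell^s$ whose solution exists for all $t\ge0$ and satisfies
$$
\int_0^\infty\min\{1,\dist_{\ell^\infty}(\zeta(t),\Kc)\}^q\di t\le j\ .
$$
It is enough to show that $\Sigma_{q,j}$ is nowhere dense. Let
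$\zeta(0)\in\Sigma_{q,j}$ and $0<\delta<1/j$. Take $\psi$ from Theorem
\ref{t.pulse}, and $t_1$ with
$\int_0^{t_1}\norma\psi_{\ell^\infty}^q\di t>j$. By Lemma \ref{far}
there is a datum within $\delta$ of $\zeta(0)$ in $\ell^s$ for which
the integral above, restricted to $[0,t_1]$, exceeds $j$. By continuous
dependence on the data, a whole neighborhood of this datum is disjoint
from $\Sigma_{q,j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radius}]
By Lemma \ref{far}, with $\zeta$ a breather and $t_1$ arbitrarily
large, it is enough to find a nonzero periodic solution of $\ell^1$
norm $\lesssim\epsilon^{1/(\kappa-1)}$. We use the usual
Lyapunov--Schmidt argument for small breathers (see \cite{PPP19}). Put
$$
g:=\frac{(\kappa+1)V_{\kappa+1}}\pi\int_0^{2\pi}\cos^{\kappa+1}x\di x\ne0\ .
$$
Let $\epsilon=\eta a^{\kappa-1}$ and
$q_k(t)=aU_k\big((1+ga^{\kappa-1})^{1/2}t\big)$, where
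$U\in\ell^1(\Z,H^2(\T))$ is even in time. The equation becomes
$$
(1+ga^{\kappa-1})U''+U
+a^{\kappa-1}\big(a^{-\kappa}V'(aU)-\eta\Delta U\big)=0\ .
$$
Write $U=A\cos x+U^\perp$, and divide the component of the equation
along $\cos x$ by $a^{\kappa-1}$. For $a=\eta=0$ the system reduces to
$U^\perp=0$ and $g(A_k^\kappa-A_k)=0$. At the solution
$A_k=\delta_{k0}$ its differential is triangular and invertible. The
implicit function theorem gives a bounded family of nonzero solutions
for $|a|,|\eta|\le\eta_0$. It remains to take $\eta=\eta_0$ and
$a=(\epsilon/\eta_0)^{1/(\kappa-1)}$.
\end{proof}

\appendix

\section{A technical lemma for the normal form}\label{appA}

\begin{proof}[Proof of Lemma \ref{l.W}]
We consider Fourier series $G(\alpha)=\sum_n\e^{\im n\alpha}G^n$ of
matrices with $2\times2$ entries. If $V$ is even, only even $n$ are
allowed. Let $\Mc$ and $\Oc$ be the spaces of such series with norms
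$$
\norma G_\Mc:=\sum_{n,j,k}2^{|j|+|k|}|G^n_{jk}|\ ,\qquad
\norma G_\Oc:=\sum_n(1+|n|)\sup_B\norma{G^n}_{B\to B}\ ,
$$
where $B$ runs over the spaces in the statement. Using $B=\ell^+$
column by column, we get
$\norma{GU}_\Mc\lesssim\norma G_\Oc\norma U_\Mc$. By \eqref{M.est},
$\norma M_\Mc+\norma{\partial_IM}_\Mc\lesssim\epsilon^2$.

We will construct a linear map $\Gamma:\Mc\to\Oc$, of class $C^1$ in
$I$, with $\norma\Gamma+\norma{\partial_I\Gamma}\lesssim1/\epsilon$,
such that $G=\Gamma U$ solves
\begin{equation}\label{homG}
\Ac G-G\Ac-\im\omega\partial_\alpha G=U\ .
\end{equation}
This proves the lemma. Indeed $W=1+\Gamma U$ satisfies \eqref{homW} if
$U=M+(\Gamma U)M$. The map $U\mapsto(\Gamma U)M$ and its derivative in
$I$ have norm $O(\epsilon)$ on $\Mc$. So there is a solution with
$\norma U_\Mc+\norma{\partial_IU}_\Mc\lesssim\epsilon^2$, and the
bounds on $W$ follow.

For the harmonic $n$ and the block with signs $\sigma,\sigma'=\pm1$,
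equation \eqref{homG} reads
\begin{equation}\label{block}
\sigma\Lambda G-\sigma'G\Lambda+n\omega G=U\ .
\end{equation}
Suppose first that $n\ne0$ or $\sigma\ne\sigma'$. Then
$|\sigma-\sigma'+n\omega|\gtrsim1+|n|$. This follows from \eqref{mel2},
or from \eqref{mel1} if $n$ is even. Left and right multiplication by
$\Lambda-1$ have norm $O(\epsilon)$ on $\Mc$. So the operator in
\eqref{block} is invertible by a Neumann series. Its inverse and the
first two derivatives of the inverse in $\omega$ have norm
$\lesssim(1+|n|)^{-1}$. The $\Mc$ norm of a matrix controls its norm
from $\ell^-$ to $\ell^+$, hence its norm on every $B$. This defines
$\Gamma$ on these blocks.

Now let $n=0$ and $\sigma=\sigma'$. The equation is
$[\Lambda,G]=\sigma U$, and it does not involve $I$. Put
$A:=\Delta_D+2$, so that $\Lambda^2=1+2\epsilon-\epsilon A$. The map
$G\mapsto\Lambda G+G\Lambda$ equals $2+O(\epsilon)$, so it is injective
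on bounded operators. Applying it to both sides, we get the equivalent
equation
$$
[A,G]=-\sigma\epsilon^{-1}(\Lambda U+U\Lambda)\ .
$$
The right hand side has $\Mc$ norm $\lesssim\norma U_\Mc/\epsilon$. Let
$(e_k)$ be the standard basis. It is thus enough to solve
$[A,G]=e_j\otimes e_k$ with $\norma G_{B\to B}\lesssim2^{|j|+|k|}$.
Composing with the reflection $k\mapsto-k$, which commutes with $A$, we
may assume $j,k>0$ and work on the positive half line.

There $A=S+S^*$, where $Se_k=e_{k+1}$, and
$$
[A,S]=S^*S-SS^*=e_1\otimes e_1\ .
$$
Let $P_j$ be the polynomial with
$P_j(2\cos\theta)=\sin j\theta/\sin\theta$. The matrix $P_j(A)$ is
symmetric and $P_j(A)e_1=e_j$. Therefore
$$
G:=P_j(A)\,S\,P_k(A)\qquad\text{solves}\qquad[A,G]=e_j\otimes e_k\ .
$$
On odd extensions, $P_j(A)$ is the sum of the translations by
$j-1,j-3,\dots,1-j$. So its norm on each $B$ is $\lesssim2^j$. Since
$S$ is bounded on each $B$, the proof is complete.
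\end{proof}

\section{Technical lemmas for the pulses}\label{appB}

\begin{proof}[Proof of Lemma \ref{divisors}]
Take $\theta\in[\theta_*-\pi,\theta_*+\pi)$, and put
$$
\delta:=2\pi c/P\simeq\lambda^2\ ,\qquad
f(\theta):=\nu(\theta)-\tau_0-c(\theta-\theta_0)\ .
$$
By \eqref{P}, $\G$ consists of the points with $T\tau\in2\pi\Z$ on the
segments $\tau=\tau_0+c(\theta-\theta_0)+j\delta$, $j\in\Z$. These
segments do not depend on $T$. On the $j$-th one,
$|D|\simeq|f(\theta)-j\delta|$ as long as $0.9\le\tau\le1.1$. The core
corresponds to $j=0$, $|\theta-\theta_0|\le hR$. Let $\Theta_j(x)$ be
the set of $\theta$ with $|f(\theta)-j\delta|\le x$, with this interval
removed if $j=0$. We claim that
\begin{equation}\label{sublevel}
\sum_j|\Theta_j(x)|\lesssim\frac x{\lambda hR}\qquad\text{for all }x>0\ .
\end{equation}

Note that $hR\le\lambda$. If $x\ge\delta/2$, each $\theta$ is counted
$\lesssim x/\delta\simeq x/\lambda^2$ times, and \eqref{sublevel}
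follows. So let $x<\delta/2$.

In the region $|\theta-\theta_*|\le3\lambda/2$ we have
$|f|\lesssim\lambda^3=o(\delta)$, so only $j=0$ contributes. Taylor's
formula gives
$$
f(\theta)=\frac{\nu''(\theta_0)}2\Big[h^2+(\theta-\theta_0)^2
\Big(1+\frac{\theta-\theta_0}{3(\theta_0-\theta_*)}+o(1)\Big)\Big]\ ,
$$
and the last factor in parentheses is at least $\frac16+o(1)$. Hence
$|f|\gtrsim\lambda(\theta-\theta_0)^2$. So this region meets
$\Theta_0(x)$ only if $x\gtrsim\lambda(hR)^2$, and then in a set of
measure $\lesssim(x/\lambda)^{1/2}\lesssim x/(\lambda hR)$.

In the region $|\theta-\theta_*|\ge3\lambda/2$ we have
$|f'|\simeq|\theta-\theta_*|^2$, because $\theta_*$ is the only maximum
point of $\nu'$ and is nondegenerate. Cut this region into intervals of
length $\lesssim l$ on which $|\theta-\theta_*|\simeq l$, with $l$
dyadic and $\lambda\lesssim l\lesssim1$. On such an interval $f$ is
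monotone and its range has length $\lesssim l^3$. So
$\lesssim1+l^3/\delta$ values of $j$ contribute, each with measure
$\lesssim x/l^2$. The sum over $l$ is
$\lesssim x/\lambda^2+x/\delta\lesssim x/\lambda^2$. This proves
\eqref{sublevel}.

Now let $T$ be uniformly distributed in $[T_0,2T_0]$,
$T_0:=\lambda^{-3q}$. If $g\ge0$ is supported in $[0.9,1.1]$, the
substitution $\tau=2\pi n/T$ in each term gives
$$
\frac1{T_0}\int_{T_0}^{2T_0}\sum_ng(2\pi n/T)\di T
\lesssim T_0\int g(\tau)\di\tau\ .
$$
We apply this on each segment. By \eqref{sublevel}, the mean number of
points of $\G_+\setminus\Cc$ with $|D|\le x$ is
$\lesssim T_0x/(\lambda hR)$. For $x_0:=\lambda^3/T_0$ this is $o(1)$.
So with probability $1-o(1)$ we have $|D|>x_0$ on $\G_+\setminus\Cc$.
Summing over the $O(|\log\lambda|)$ dyadic values of $x$ between $x_0$
and $1$, we see that the sum of $1/|D|$ over the points of
$\G_+\setminus\Cc$ with $|D|>x_0$ has mean
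$\lesssim T_0|\log\lambda|/(\lambda hR)$. Markov's inequality gives the
required $T$. On $\Cc$ we have $D\ne0$ by \eqref{Dcore}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nondeg}]
The bound on $Z_0$ follows from \eqref{weight}. Consider a product of
$n\le m$ factors equal to $Z_0$ or $\bar Z_0$. Its frequencies have the
form $j\pp(0)+(hy,chy)$ with $j$ fixed. The corresponding coefficient
is $\rho$ times a truncated Riemann sum for the $n$-fold convolution of
$\hat Q$. Since $\hat Q$ is a Schwartz function, $\rho\to0$ and
$R\to\infty$, this coefficient equals
\begin{equation}\label{riem}
\rho\big(\widehat{Q^n}(y)+o(1)(1+|y|)^{-N}\big)
\end{equation}
uniformly in $y$. As $\widehat{Q^m}=(1+y^2)\hat Q$, we get
$\norma{\Psi_0(Z_0)-Z_0}=o(1)$.

Since $\mathcal X$ is finite dimensional, it remains to exclude a
sequence $\lambda\to0$ and elements $f\in\mathcal X$ with $\norma f=1$
and $\norma{f-\Psi_0'(Z_0)f}\to0$. Here
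$$
\Psi_0'(Z_0)f=\Gc_0\Big(\tfrac{m+1}2|Z_0|^{m-1}f
+\tfrac{m-1}2|Z_0|^{m-3}Z_0^2\bar f\Big)\ ,
$$
and only the coefficients of $f$ at the points $\pp(y)$ contribute to
this expression. Let $\mathfrak m_f$ be the real measure on $\R$ with
mass $f_{\pp(y)}$ at each such $y$, and put
$$
G_f(y):=\frac1{1+y^2}\int\Big[\tfrac{m+1}2\widehat{Q^{m-1}}(y-y')
+\tfrac{m-1}2\widehat{Q^{m-1}}(y+y')\Big]\di\mathfrak m_f(y')\ .
$$
For a function $G$ on $\R$ let $G^\sharp\in\mathcal X$ have
coefficients $\rho G(y)$ on $\Cc$ and zero elsewhere. By \eqref{riem},
$\|\Psi_0'(Z_0)f-G_f^\sharp\|\to0$, and so $\|f-G_f^\sharp\|\to0$.

By \eqref{weight}, $\int(1+|y|)^N\di|\mathfrak m_f|\lesssim1$. So a
subsequence of the $\mathfrak m_f$ converges weakly to a measure
$\mathfrak m$. The functions $G_f$ are equicontinuous and bounded by
$C(1+|y|)^{-N-2}$. They converge locally uniformly to the function $G$
defined by the same formula with $\mathfrak m$. Hence
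$\|f-G^\sharp\|\to0$, which in turn gives $\mathfrak m=G\di y$.
Therefore $\phi(x):=\int G(y)\e^{\im xy}\di y$ belongs to $H^2(\R)$ and
solves
$$
-\phi''+\phi=Q^{m-1}\big(\tfrac{m+1}2\phi+\tfrac{m-1}2\bar\phi\big)\ .
$$
Its real part is in the kernel of $-\partial_x^2+1-mQ^{m-1}$, and its
imaginary part in that of $-\partial_x^2+1-Q^{m-1}$. By constancy of
the Wronskian these kernels are one dimensional. They are spanned by
the odd function $Q'$ and by the even function $Q$ respectively. But
$G$ is real, so $\operatorname{Re}\phi$ is even and
$\operatorname{Im}\phi$ is odd. Thus $G=0$ and $\norma f\to0$, a
contradiction.
\end{proof}

\begin{thebibliography}{KKK06}

\bibitem[Bam96]{Bam96} D.~Bambusi, \emph{Exponential stability of
breathers in Hamiltonian networks of weakly coupled oscillators},
Nonlinearity \textbf{9} (1996), 433--457.

\bibitem[Bam13]{Bam13} D.~Bambusi, \emph{Asymptotic stability of
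breathers in some Hamiltonian networks of weakly coupled oscillators},
Comm. Math. Phys. \textbf{324} (2013), 515--547; arXiv:1209.1012.

\bibitem[BL76]{BL76} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation
spaces. An introduction}, Springer, 1976.

\bibitem[CK01]{CK01} M.~Christ and A.~Kiselev, \emph{Maximal functions
associated to filtrations}, J. Funct. Anal. \textbf{179} (2001),
409--425.

\bibitem[CT09]{CT09} S.~Cuccagna and M.~Tarulli, \emph{On asymptotic
stability of standing waves of discrete Schr\"odinger equation in
$\Z$}, SIAM J. Math. Anal. \textbf{41} (2009), 861--885.

\bibitem[DPS24]{DPS24} T.~Dohnal, D.~Pelinovsky and G.~Schneider,
\emph{Traveling modulating pulse solutions with small tails for a
nonlinear wave equation in periodic media}, Nonlinearity \textbf{37}
(2024), 055005.

\bibitem[Fef70]{Fef70} C.~Fefferman, \emph{Inequalities for strongly
singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

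\bibitem[Fri65]{Fri65} K.~O. Friedrichs, \emph{Perturbation of spectra
in Hilbert space}, Amer. Math. Soc., 1965.

\bibitem[GS01]{GS01} M.~D. Groves and G.~Schneider, \emph{Modulating
pulse solutions for a class of nonlinear wave equations}, Comm. Math.
Phys. \textbf{219} (2001), 489--522.

\bibitem[IK00]{IK00} G.~Iooss and K.~Kirchg\"assner, \emph{Travelling
waves in a chain of coupled nonlinear oscillators}, Comm. Math. Phys.
\textbf{211} (2000), 439--464.

\bibitem[JS05]{JS05} G.~James and Y.~Sire, \emph{Travelling breathers
with exponentially small tails in a chain of nonlinear oscillators},
Comm. Math. Phys. \textbf{257} (2005), 51--85.

\bibitem[KKK06]{KKK06} A.~I. Komech, E.~A. Kopylova and M.~Kunze,
\emph{Dispersive estimates for 1D discrete Schr\"odinger and
Klein--Gordon equations}, Appl. Anal. \textbf{85} (2006), 1487--1508.

\bibitem[KPS09]{KPS09} P.~G. Kevrekidis, D.~E. Pelinovsky and
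A.~Stefanov, \emph{Asymptotic stability of small bound states in the
discrete nonlinear Schr\"odinger equation}, SIAM J. Math. Anal.
\textbf{41} (2009), 2010--2030.

\bibitem[KT98]{KT98} M.~Keel and T.~Tao, \emph{Endpoint Strichartz
estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem[MA94]{MA94} R.~S. MacKay and S.~Aubry, \emph{Proof of
existence of breathers for time-reversible or Hamiltonian networks of
weakly coupled oscillators}, Nonlinearity \textbf{7} (1994),
1623--1643.

\bibitem[MP10]{MP10} A.~Mielke and C.~Patz, \emph{Dispersive stability
of infinite-dimensional Hamiltonian systems on lattices}, Appl. Anal.
\textbf{89} (2010), 1493--1512.

\bibitem[MP12]{MP12} T.~Mizumachi and D.~Pelinovsky, \emph{On the
asymptotic stability of localized modes in the discrete nonlinear
Schr\"odinger equation}, Discrete Contin. Dyn. Syst. Ser. S \textbf{5}
(2012), 971--987.

\bibitem[MS16]{MS16} S.~Masaki and J.~Segata, \emph{On the
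well-posedness of the generalized Korteweg--de Vries equation in
scale-critical $\hat L^r$-space}, Anal. PDE \textbf{9} (2016),
699--725; arXiv:1507.01323.

\bibitem[MY21]{MY21} M.~Maeda and M.~Yoneda, \emph{Asymptotic stability
of soliton for discrete nonlinear Schr\"odinger equation on
one-dimensional lattice}, arXiv:2112.00998.

\bibitem[PPP19]{PPP19} D.~E. Pelinovsky, T.~Penati and S.~Paleari,
\emph{Existence, linear stability and long-time nonlinear stability of
Klein--Gordon breathers in the small-amplitude limit},
arXiv:1905.11647.

\bibitem[Sha85]{Sha85} J.~Shatah, \emph{Normal forms and quadratic
nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38}
(1985), 685--696.

\bibitem[SK05]{SK05} A.~Stefanov and P.~G. Kevrekidis, \emph{Asymptotic
behaviour of small solutions for the discrete nonlinear Schr\"odinger
and Klein--Gordon equations}, Nonlinearity \textbf{18} (2005),
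1841--1857.

\bibitem[Sog87]{Sog87} C.~D. Sogge, \emph{A sharp restriction theorem
for degenerate curves in $\R^2$}, Amer. J. Math. \textbf{109} (1987),
223--228.

\bibitem[Ste93]{Ste93} E.~M. Stein, \emph{Harmonic analysis:
real-variable methods, orthogonality, and oscillatory integrals},
Princeton Univ. Press, 1993.

\end{thebibliography}

\end{document}
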